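\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{table}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\demph}[1]{\textsl{#1}}

\title{Two-Sided Modular Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modular Catalan number, binary tree, associative spectrum, unique factorization.}

\begin{document}

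\begin{abstract}
The modular Catalan number $C_{k,n}$ counts parenthesizations of $x_0*\dotsb*x_n$ up to the $k$-associative law, or equivalently, binary trees up to their left depths modulo $k$.
We introduce a $(k,\ell)$-associative law and show that its equivalence classes are counted by $C_{k+\ell-1,n}$.
Hein and Huang conjectured that the same number counts binary trees up to their left depths modulo $k$ and right depths modulo $\ell$.
We prove that this holds if and only if $\min(k,\ell)\le2$ or $n\le 2k+2\ell+\min(k,\ell)$.
For $k,\ell\ge3$ the conjectured value is too large by an exponential factor, and no finite set of identities generates the depth relation.
\end{abstract}

\maketitle

\section{Introduction}

Let $*$ be a binary operation, and write $f_a(x):=a*x$ and $g_b(x):=x*b$ for its left and right multiplications.
Given integers $k,\ell\ge1$, we call $*$ \demph{$(k,\ell)$-associative} if any product of $k$ right multiplications commutes with any product of $\ell$ left multiplications:
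\begin{equation}\label{eq:law}
g_{b_1}\cdots g_{b_k}f_{a_1}\cdots f_{a_\ell}(x)=f_{a_1}\cdots f_{a_\ell}\,g_{b_1}\cdots g_{b_k}(x).
\end{equation}
The case $k=\ell=1$ is ordinary associativity, and the case $k=\ell=2$ reads
\[ ((x_0*(x_1*x_2))*x_3)*x_4=x_0*(x_1*((x_2*x_3)*x_4)). \]
Let $E_{k,\ell,n}$ be the number of parenthesizations of $x_0*\dotsb*x_n$ up to applications of \eqref{eq:law}.

For $\ell=1$, the law \eqref{eq:law} is the $k$-associative law of Hein and Huang~\cite{HH1}, and $E_{k,1,n}$ is their \demph{modular Catalan number} $C_{k,n}$.
Their main theorem gives two closed formulas for $C_{k,n}$.
Our first result extends it to every $\ell$.
Here $\lambda\subseteq d^n$ means that the partition $\lambda$ has at most $n$ parts, each at most $d$, and $m_\lambda$ is the monomial symmetric function.

\begin{theorem}\label{thm1}
For $k,\ell,n\ge1$ and $K:=k+\ell-1$ we have
\[ E_{k,\ell,n}=C_{K,n}
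=\sum_{\substack{\lambda\subseteq(K-1)^n\\|\lambda|<n}}\frac{n-|\lambda|}{n}\,m_\lambda(1^n)
=\sum_{0\le j\le (n-1)/K}\frac{(-1)^j}{n}\binom nj\binom{2n-jK}{n+1}. \]
\end{theorem}

The basic example of a $(k,\ell)$-associative operation is $a*b:=xa+yb$ on $\mathbb C[x,y]/(x^k-1,y^\ell-1)$.
For this operation, two parenthesizations define the same function exactly when corresponding leaves of their binary trees have congruent left depths modulo $k$ and congruent right depths modulo $\ell$.
Let $C_{k,\ell,n}$ be the number of distinct functions obtained from $x_0*\dotsb*x_n$.
Hein and Huang proved $C_{k,1,n}=C_{k,n}$ in~\cite{HH1}.
In their sequel~\cite[Section~1.3]{HH2} they conjectured, on the basis of computations, that $C_{k,\ell,n}=C_{k+\ell-1,n}$ for all $k,\ell\ge1$ and $n\ge0$.
Our second result decides this equality for every triple $(k,\ell,n)$.

\begin{theorem}\label{thm2}
For $k,\ell\ge1$ and $n\ge0$ we have $C_{k,\ell,n}\le C_{k+\ell-1,n}$.
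Equality holds if and only if
\[ \min(k,\ell)\le2\qquad\text{or}\qquad n\le 2k+2\ell+\min(k,\ell). \]
\end{theorem}

Thus the conjecture first fails for products of seventeen factors; see Table~\ref{tab:first}.
On the positive side, if $\omega\in\mathbb C$ is a root of unity of odd order $k$, then the operation $a*b:=\omega a-b$ yields exactly $C_{k+1,n}$ functions for every $n$.

\begin{table}[h]
\begin{tabular}{c|cccc}
 & $\ell=3$ & $\ell=4$ & $\ell=5$ & $\ell=6$\\ \hline
$k=3$ & 16 & 18 & 20 & 22\\
$k=4$ & 18 & 21 & 23 & 25\\
$k=5$ & 20 & 23 & 26 & 28\\
$k=6$ & 22 & 25 & 28 & 31
\end{tabular}
\medskip
\caption{The least $n$ with $C_{k,\ell,n}\ne C_{k+\ell-1,n}$.}\label{tab:first}
\end{table}

Sequences of this kind were introduced by Cs\'ak\'any and Waldhauser~\cite{CW} under the name \demph{associative spectra}.
The formulas of~\cite{HH1} have been extended to $m$-ary operations by Msapato~\cite{Msapato}, and to laws that apply only below a given depth in~\cite{HH2}.
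Huang, Mickey, and Xu~\cite{HMX} treated total depths modulo $2$.
Each of these enumerations involves a single modulus.
The closest work on several moduli is due to Lehtonen and Waldhauser~\cite{LW}.
They classify the equivalence relations on binary trees arising from linear quasigroups, including the one counted by $C_{k,\ell,n}$, and leave the search for closed formulas as an open problem.
We borrow from them the idea of evaluating the address of a node in a group.
To our knowledge, the conjecture had not been decided for any pair $k,\ell\ge2$.

Section~\ref{sec:trees} translates both equivalence relations to binary trees.
In Section~\ref{sec:formula} we prove a unique factorization theorem for parenthesizations modulo \eqref{eq:law} and deduce Theorem~\ref{thm1}.
This turns the conjecture into the question of whether \eqref{eq:law} accounts for every congruence of depths.
Section~\ref{sec:counter} gives trees for which it does not, and Section~\ref{sec:range} shows that there are no smaller ones, which proves Theorem~\ref{thm2}.
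In Section~\ref{sec:refine} we show for $k,\ell\ge3$ that $C_{k,\ell,n}/C_{k+\ell-1,n}$ tends to zero exponentially, and that adding finitely many identities to \eqref{eq:law} does not suffice to generate the depth relation.
Section~\ref{sec:questions} collects remarks and open questions.

\section{Parenthesizations and trees}\label{sec:trees}

We identify parenthesizations of $x_0*\dotsb*x_n$ with elements of $\T_n$, the set of binary trees with $n$ internal nodes and leaves $0,\dotsc,n$ from left to right.
The tree with one leaf is $\bullet$, and $s\wedge t$ is the tree with left subtree $s$ and right subtree $t$.
The integers $k,\ell\ge1$ are fixed.
Reflecting all trees exchanges left with right and $k$ with $\ell$, so every statement below has a mirror image.

\subsection{Addresses and branches}
We identify a node with its \demph{address}, the word in the letters $L,R$ recording the path to it from the root.
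The \demph{left depth} $\delta_i$ and \demph{right depth} $\rho_i$ of leaf $i$ count the letters $L$ and $R$ in its address.
For $t,t'\in\T_n$ we write $t\sim t'$ if
\[ \delta_i(t)\equiv\delta_i(t')\pmod k\quad\text{and}\quad\rho_i(t)\equiv\rho_i(t')\pmod\ell\qquad\text{for all }i. \]
Thus $C_{k,\ell,n}=|\T_n/{\sim}|$.

Let $n\ge1$.
Let $p_i$ (respectively $q_i$) be the length of the final run of $L$'s (respectively $R$'s) in the address of leaf $i$.
Exactly one of them is positive, and accordingly $i$ is a \demph{left leaf} or a \demph{right leaf}.
The $p_i$ nearest proper ancestors of a left leaf $i$ form its \demph{left branch}, and \demph{right branches} are defined likewise.
The \demph{top} of a branch is its node nearest the root.
The top of a right branch is the root or a left child.
Every internal node lies on one branch of each kind, so $\sum p_i=\sum q_i=n$.
A \demph{cherry} is a pair of sibling leaves.
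The pair $(i-1,i)$ is a cherry if and only if $i-1$ is a left leaf and $i$ is a right leaf.

For $1\le i\le n$, let $v_i$ be the lowest common ancestor of leaves $i-1$ and $i$.
These are all the internal nodes, and we call $i$ the \demph{index} of $v_i$.
Let
\[ \Gamma:=\langle L,R\mid L^k=R^\ell=1\rangle \]
be the free product of two cyclic groups, and let $\pi(w)\in\Gamma$ be the image of a word $w$.

\begin{lemma}\label{lem:pq}
We have $t\sim t'$ if and only if $p_i(t)\equiv p_i(t')\pmod k$ and $q_i(t)\equiv q_i(t')\pmod\ell$ for all $i$.
In this case $\pi(v_i(t))=\pi(v_i(t'))$ for all $i$.
\end{lemma}

\begin{proof}
Leaves $i-1$ and $i$ have addresses $v_iLR^{q_{i-1}}$ and $v_iRL^{p_i}$.
Hence $\delta_i-\delta_{i-1}=p_i-1$ and $\rho_{i-1}-\rho_i=q_{i-1}-1$.
Together with $\delta_0=p_0$ and $\rho_n=q_n$, this gives the first statement.
The second follows by induction from $v_1L=L^{p_0}$ and $v_{i+1}LR^{q_i}=v_iRL^{p_i}$.
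\end{proof}

Since $\sum p_i=\sum q_i=n$, Lemma~\ref{lem:pq} shows that the following numbers are constant on $\sim$-classes:
\[ \alpha(t):=\sum_i\lfloor p_i/k\rfloor,\qquad \beta(t):=\sum_i\lfloor q_i/\ell\rfloor. \]

\subsection{Rotations}
A \demph{right rotation} at a node $w$ applies \eqref{eq:law} from left to right to the subtree rooted at $w$.
It is available exactly when $wL^kR^\ell$ is a node, and it moves the subtree at $wL^kR^\ell$ to $wR^\ell L^k$.
Its inverse is a \demph{left rotation}, available exactly when $wR^\ell L^k$ is a node.
We write $t\approx t'$ if $t$ and $t'$ are connected by rotations, so that $E_{k,\ell,n}=|\T_n/{\approx}|$.

\begin{lemma}\label{lem:rot}
If $t\approx t'$ then $t\sim t'$.
Moreover, let $i$ and $i'$ be the first leaves of the subtrees at $w$ and $wL^kR^\ell$.
Then $i<i'$, and the right rotation at $w$ lowers $p_i$ by $k$, raises $p_{i'}$ by $k$, and fixes every other $p_h$.
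\end{lemma}

\begin{proof}
Both statements can be read from the way the rotation moves subtrees:
\[ wL^kR^hL\mapsto wR^hL\ \ (0\le h<\ell),\quad wL^kR^\ell\mapsto wR^\ell L^k,\quad wL^hR\mapsto wR^\ell L^hR\ \ (0\le h<k).\qedhere \]
\end{proof}

\section{Closed formulas}\label{sec:formula}

Let $\F$ be the set of $\approx$-classes of binary trees, and let the \demph{size} of a class be its number of leaves.
The operation $\wedge$ is well defined and $(k,\ell)$-associative on $\F$.
For a word $\ba=a_1\cdots a_m$ over the alphabet $\F$, put $|\ba|:=m$, $f_\ba:=f_{a_1}\cdots f_{a_m}$, and $g_\ba:=g_{a_1}\cdots g_{a_m}$.
These are maps $\F\to\F$, and $f_\ba$ commutes with $g_\bb$ whenever $\ell$ divides $|\ba|$ and $k$ divides $|\bb|$.
Regarding $b_1$ as the argument, we may rewrite \eqref{eq:law} as
\begin{equation}\label{eq:split}
f_{g_\bb f_\ba(s)}=f_\ba\,f_{g_\bb(s)}\qquad(|\ba|=\ell,\ |\bb|=k-1).
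\end{equation}

This suggests calling $c\in\F$ a \demph{left prime} if it is not of the form $g_\bb f_\ba(s)$ with $|\ba|=\ell$ and $|\bb|=k-1$.
Equivalently, no tree in $c$ has a node $L^{k-1}R^\ell$.
Symmetrically, $c$ is a \demph{right prime} if no tree in $c$ has a node $R^{\ell-1}L^k$.
Let $\cP$ and $\cQ$ be the sets of left and right primes, and let $\cP^*$ and $\cQ^*$ be the sets of words over them.

\begin{lemma}\label{lem:exist}
Every $f_\ba$ equals $f_\bu$ for some $\bu\in\cP^*$ such that $|\bu|-|\ba|$ is a nonnegative multiple of $\ell$.
Every $g_\bb$ equals $g_\bw$ for some $\bw\in\cQ^*$ such that $|\bw|-|\bb|$ is a nonnegative multiple of $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, a letter of $\ba$ that is not a left prime can be replaced by $\ell+1$ letters of the same total size.
This can only be done finitely many times.
The second statement is the mirror image of the first.
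\end{proof}

\begin{theorem}\label{thm:UF}
Every element of $\F$ equals $f_\bu(\bullet)$ for a unique $\bu\in\cP^*$, and equals $g_\bw(\bullet)$ for a unique $\bw\in\cQ^*$.
\end{theorem}

\begin{proof}
Every tree can be written uniquely as $t=t_1\wedge(t_2\wedge\cdots\wedge(t_m\wedge\bullet))$ with $m\ge0$.
So the existence of $\bu$, and symmetrically of $\bw$, follows from Lemma~\ref{lem:exist}.
We prove the two uniqueness statements together by induction.
Assume both hold in sizes less than $d$.
By symmetry it suffices to prove the first in size $d$.

We first claim that each $c\notin\cP$ of size less than $d$ has a unique expression
\begin{equation}\label{eq:nonprime}
c=g_\bw f_\bu(s),\qquad \bw\in\cQ^{k-1},\quad\bu\in\cP^\ell,\quad s\in\F.
\end{equation}
To see that one exists, write $c=g_\bb f_\ba(s')$ with $|\bb|=k-1$ and $|\ba|=\ell$.
Lemma~\ref{lem:exist} gives $g_\bb=g_\bw g_{\bw'}$ and $f_\ba=f_\bu f_{\bu'}$, where $\bw\in\cQ^{k-1}$, $\bu\in\cP^\ell$, and $k$ divides $|\bw'|$.
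Since $g_{\bw'}$ commutes with $f_\ba$, we may take $s=f_{\bu'}g_{\bw'}(s')$.
As for uniqueness, $\bw$ must consist of the first $k-1$ letters of the factorization of $c$ into right primes, and the remaining letters determine $f_\bu(s)$.
The factorization of $f_\bu(s)$ into left primes then determines $\bu$ and $s$.

For $c$ of size less than $d$, we can therefore define a word $\psi(c)\in\cP^*$ recursively by
\[ \psi(c):=c\quad\text{if }c\in\cP,\qquad \psi(c):=\bu\,\psi(g_\bw(s))\quad\text{if $c$ is as in \eqref{eq:nonprime}}. \]
By \eqref{eq:split} and induction, $f_c=f_{\psi(c)}$ and $|\psi(c)|\equiv1\pmod\ell$.
We next show that
\begin{equation}\label{eq:psi}
\psi(g_\bb f_\ba(s))=\psi(a_1)\cdots\psi(a_\ell)\,\psi(g_\bb(s))
\end{equation}
for arbitrary $\ba\in\F^\ell$, $\bb\in\F^{k-1}$, and $s\in\F$ of total size less than $d$.
Cut the word $\psi(a_1)\cdots\psi(a_\ell)$ into blocks $\bu_1,\dotsc,\bu_j$ of length $\ell$, and write $g_\bb=g_\bw g_{\bw'}$ as above.
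Then
\[ g_\bb f_\ba(s)=g_\bw f_{\bu_1}\cdots f_{\bu_j}(g_{\bw'}(s)). \]
Applying the definition of $\psi$ to this element $j$ times gives $\bu_1\cdots\bu_j\,\psi(g_\bw g_{\bw'}(s))$, which proves \eqref{eq:psi}.

Finally, for a tree $t=t_1\wedge(\cdots\wedge(t_m\wedge\bullet))$ with $d$ leaves, let $\Psi(t):=\psi([t_1])\cdots\psi([t_m])$, where brackets denote $\approx$-classes.
A rotation inside some $t_i$ does not change $\Psi(t)$.
Any other right rotation replaces one term $[t_i]=g_\bb f_\ba(s)$ by the terms $a_1,\dotsc,a_\ell,g_\bb(s)$, and by \eqref{eq:psi} this does not change $\Psi(t)$ either.
So $\Psi$ is well defined on classes of size $d$.
Since $\Psi(f_\bu(\bullet))=\bu$ for $\bu\in\cP^*$, uniqueness follows.
\end{proof}

\begin{corollary}\label{cor:primes}
The left primes are the following elements, each listed once:
\begin{enumerate}
\item[(i)] $g_\bw(\bullet)$ with $\bw\in\cQ^*$ and $|\bw|<k-1$;
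\item[(ii)] $g_\bw f_\bu(\bullet)$ with $\bw\in\cQ^{k-1}$, $\bu\in\cP^*$, and $|\bu|<\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:UF}, dropping the condition $|\bu|<\ell$ lists every element of $\F$ exactly once.
By \eqref{eq:nonprime}, the elements outside $\cP$ are those with $|\bu|\ge\ell$.
\end{proof}

Thus a left prime is encoded by a list of at most $k+\ell-2$ smaller primes, whose kinds are fixed by their positions.
The same holds for right primes.
Iterating this encoding gives a bijection from $\T_n/{\approx}$ to plane trees with $n+1$ nodes in which every non-root node has fewer than $k+\ell-1$ children.
This is one of the families counted in~\cite{HH1}, and the remaining computation follows that paper.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $P(z)$ and $Q(z)$ count $\cP$ and $\cQ$ by size.
Theorem~\ref{thm:UF} gives
\begin{equation}\label{eq:E}
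\sum_{n\ge0}E_{k,\ell,n}z^n=\frac1{1-P(z)}=\frac1{1-Q(z)}.
\end{equation}
Hence $P=Q$, and Corollary~\ref{cor:primes} becomes
\begin{equation}\label{eq:P}
P=z\,\Phi(P),\qquad\text{where}\quad\Phi(x):=1+x+\dots+x^{K-1}.
\end{equation}
So $E_{k,\ell,n}$ depends only on $K$ and $n$, and equals $E_{K,1,n}=C_{K,n}$.
By Lagrange inversion~\cite[Section~5.4]{EC2},
\[ E_{k,\ell,n}=\frac1n[x^{n-1}]\frac{\Phi(x)^n}{(1-x)^2}. \]
The two formulas come from writing $\Phi(x)^n$ as $\sum_{\lambda\subseteq(K-1)^n}m_\lambda(1^n)x^{|\lambda|}$ and as $(1-x^K)^n(1-x)^{-n}$.
\end{proof}

A \demph{bad pair} is a pair of distinct $\approx$-classes contained in the same $\sim$-class.
Theorem~\ref{thm1} and Lemma~\ref{lem:rot} have the following consequence.

\begin{corollary}\label{cor:bad}
We have $C_{k,\ell,n}\le C_{k+\ell-1,n}$, with equality if and only if $\T_n$ contains no bad pair.
\end{corollary}

\section{Counterexamples}\label{sec:counter}

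In this section $k,\ell\ge3$.
We write $\langle W_1,\dotsc,W_m\rangle$ for the smallest binary tree having the words $W_i$ as nodes.
Its internal nodes are the proper prefixes of the $W_i$.
A tree is \demph{rigid} if it admits no rotation.
Thus $\langle W_1,\dotsc,W_m\rangle$ is rigid whenever no $W_i$ has a factor $L^kR^{\ell-1}$ or $R^\ell L^{k-1}$.
For $c\ge1$ define
\[ S_c:=\langle L^kRL^{k-1}R^{c\ell}LR^\ell,\ RL^k\rangle,\qquad
S'_c:=\langle RL^{k-1}R^{c\ell}LR^{\ell-1}L^kRL^k\rangle. \]
These are distinct trees, each with $3k+(c+1)\ell+1$ internal nodes.

\begin{proposition}\label{prop:example}
The trees $S_c$ and $S'_c$ are rigid, and $S_c\sim S'_c$.
\end{proposition}

\begin{proof}
In the three defining words, a factor $L^k$ is followed by at most one $R$, and a factor $R^\ell$ by at most one $L$.
As $k,\ell\ge3$, both trees are rigid.
Now list the leaves in order, writing $p_i$ for a left leaf and $\overline{q_i}$ for a right leaf, with exponents for repetition:
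\[ \setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccc}
S_c & k{+}1 & k & 1^{c\ell-1} & 2 & 1^{\ell-2} & 1 & \overline\ell & \overline{c\ell{+}1} & \overline1^{\,k-2} & \overline2 & \overline1^{\,k-1} & k & \overline1 & \overline1^{\,k-2} & \overline2\\[3pt]
S'_c & 1 & k & 1^{c\ell-1} & 2 & 1^{\ell-2} & k{+}1 & k & \overline1 & \overline1^{\,k-2} & \overline2 & \overline1^{\,k-1} & \overline\ell & \overline{c\ell{+}1} & \overline1^{\,k-2} & \overline2
\end{array} \]
The entries $k$ and $\overline\ell$ both give $p_i\equiv0\pmod k$ and $q_i\equiv0\pmod\ell$.
So Lemma~\ref{lem:pq} applies.
\end{proof}

\begin{example}
For $k=\ell=3$, the trees $S_1$ and $S'_1$ have the following depths, which agree modulo $3$.
\[ \begin{array}{c|ccccccccccccccccc}
\delta(S_1) & 4&6&6&6&7&7&7&6&5&4&3&2&1&3&2&1&0\\
\delta(S'_1)& 1&3&3&3&4&4&7&9&8&7&6&5&4&3&2&1&0\\ \hline
\rho(S_1)   & 0&1&2&3&4&5&6&7&5&2&2&1&1&1&2&2&2\\
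\rho(S'_1)  & 0&1&2&3&4&5&6&7&8&8&8&7&7&7&5&2&2
\end{array} \]
\end{example}

\begin{corollary}\label{cor:upper}
If $k,\ell\ge3$ and $n>2k+2\ell+\min(k,\ell)$, then $\T_n$ contains a bad pair.
\end{corollary}

\begin{proof}
By reflection we may assume $k\le\ell$.
The classes $\{S_1\}$ and $\{S'_1\}$ form a bad pair with $n=3k+2\ell+1$.
The map $t\mapsto\bullet\wedge t$ preserves $\sim$.
It is injective on $\F$ by Theorem~\ref{thm:UF}, since $\bullet\in\cP$.
Hence it sends bad pairs to bad pairs.
\end{proof}

\section{The range of the conjecture}\label{sec:range}

\subsection{Reduced pairs}
Let $k,\ell\ge1$ again be arbitrary.
A bad pair $\{\cA,\cB\}$ is \demph{reduced} if no tree in $\cA$ has a cherry in common with a tree in $\cB$.
Suppose $t\in\cA$ and $t'\in\cB$ do have a common cherry, and delete its two leaves from both trees.
The resulting trees are related by $\sim$.
They are not related by $\approx$, since a chain of rotations between them would lift to one between $t$ and $t'$.
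The deletion only shortens branches, so it does not increase $\alpha$.
Thus every bad pair leads to a reduced one with no larger value of $\alpha$, and a bad pair with $n$ minimal is reduced.

\begin{lemma}\label{lem:shape}
Let $\{\cA,\cB\}$ be a reduced bad pair.
After possibly exchanging $\cA$ and $\cB$, there are trees $t\in\cA$ and $t'\in\cB$ and a leaf $j\ge\ell$ with the following properties.
\begin{enumerate}
\item[(i)] In both trees, $0,\dotsc,j-1$ are left leaves, and the address of leaf $j$ is
\begin{equation}\label{eq:address}
L^{p_0-1}R\,L^{p_1-1}R\cdots L^{p_{j-1}-1}R\,L^{p_j},
\end{equation}
where the $i$th step $R$ starts at $v_i$.
Moreover, $q_j(t)\ge\ell$, and $p_i(t)=1$ for $j-\ell<i<j$.
\item[(ii)] In $t'$ this address has the form $A\,R^sL^{ck}R^rL^{c'k}$, where $c,c'\ge1$, $1\le r,s<\ell$, and the word $A$ is empty or ends with $L$.
\item[(iii)] The right branch of $t'$ with top $N:=AR^sL^{ck}$ has $q$ nodes, where $r<q<\ell$.
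\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the smallest number that is a right leaf of some tree $t\in\cA\cup\cB$, say $t\in\cA$.
In every tree of $\cA\cup\cB$, the subtrees hanging to the left of the path to leaf $j$ contain no right leaf, so they are single leaves.
This gives \eqref{eq:address}.
The pair $(j-1,j)$ is a cherry of $t$, so $j$ is a left leaf of every tree in $\cB$.
By Lemma~\ref{lem:pq}, $q_j(t)$ is a positive multiple of $\ell$, and (i) follows.

Choose $t'\in\cB$ so that $(p_j,p_{j-1},\dotsc,p_0)$ is lexicographically least, and write $p'_i:=p_i(t')$.
Since $p_j(t)=0$, we have $p'_j=c'k$ with $c'\ge1$.
Let $R^r$ be the maximal run preceding the final $L^{c'k}$ in the address of $j$.
If $r\ge\ell$, then a left rotation lowers $p'_j$ by Lemma~\ref{lem:rot}.
Hence $r<\ell$.

Now $j-r>j-\ell\ge0$.
So $p'_{j-r}\equiv1\pmod k$ by (i), while $p'_{j-r}>1$ by the maximality of the run.
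Thus $p'_{j-r}=ck+1$ with $c\ge1$, and $R^r$ is preceded by $L^{ck}$, which in turn is preceded by a maximal run $R^s$ with $s\ge1$.
If $s\ge\ell$, then a left rotation lowers $p'_{j-r}$ and changes no $p'_i$ with $i>j-r$.
This contradicts the choice of $t'$ and proves (ii).

The nodes $N,NR,\dotsc,NR^r$ are internal, so $q>r$.
Suppose $q\ge\ell$.
Then $NR^\ell$ is a node, and the leaves of its subtree come after $j$ because $r<\ell$.
The right rotation at $AR^sL^{(c-1)k}$ therefore lowers $p'_{j-r}$ and changes no other $p'_i$ with $i\le j$.
This contradiction proves (iii).
\end{proof}

\begin{corollary}\label{cor:small}
There are no bad pairs if $\min(k,\ell)\le2$.
In general, the trees in a bad pair satisfy $\alpha\ge2$ and $\beta\ge2$.
\end{corollary}

\begin{proof}
Pass to a reduced bad pair.
Lemma~\ref{lem:shape} gives $1\le r<q<\ell$ and $\alpha\ge c+c'$, so $\ell\ge3$ and $\alpha\ge2$.
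By reflection, $k\ge3$ and $\beta\ge2$.
\end{proof}

\subsection{Marked nodes}\label{sec:marked}
Assume $k,\ell\ge3$ and fix a word $A$.
Give each internal node $v$ the \demph{label} $\pi(A)^{-1}\pi(v)\in\Gamma$, and call $v$ \demph{marked} if its label is a power of $R$.
We use three simple facts.
\begin{enumerate}
\item[(M1)] If $t\sim t'$, then $v_i$ has the same label in both trees, by Lemma~\ref{lem:pq}.
The two roots also have the same label $\pi(A)^{-1}$.
\item[(M2)] The nodes of a right branch are all marked or all unmarked.
A node and its left child are never both marked.
\item[(M3)] Let $h(v)\in\mathbb Z/\ell$ be the exponent of the initial power of $R$ in the reduced form of the label of $v$, taken to be $0$ if there is none.
Call a step from a marked node to its right child a \demph{marked step}.
Along a downward path of internal nodes, $h$ increases by one at each marked step and is unchanged by all other steps.
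\end{enumerate}

\begin{proposition}\label{prop:lower}
If $\T_n$ contains a bad pair, then $n>2k+2\ell+\min(k,\ell)$.
\end{proposition}

\begin{proof}
Take a bad pair with $n$ minimal, so that it is reduced.
By Corollary~\ref{cor:small} we have $k,\ell\ge3$ and $\alpha,\beta\ge2$.
After a reflection if necessary, either $\alpha,\beta\ge3$ or $\alpha=2$.
We now apply Lemma~\ref{lem:shape} and keep its notation.
Let $m>j$ be the leaf $NR^q$ of $t'$.

\smallskip
\emph{Step 1: the case $\alpha,\beta\ge3$.}
A left branch with $p$ nodes satisfies
\[ p-1=(k-1)\lfloor p/k\rfloor+e,\qquad\text{where}\quad e:=\lfloor p/k\rfloor+(p\bmod k)-1\ge0, \]
and similarly for right branches.
Three distinct branches of $t'$ have $e\ge1$.
They are the left branch of leaf $j-r$, which has $ck+1$ nodes, the right branch of leaf $m$, and a left branch with $(p\bmod k)\ge2$.
The last exists by the mirror image of Lemma~\ref{lem:shape}(iii) and by Lemma~\ref{lem:pq}.
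The $n+1$ branches have $2n$ nodes in total, so summing over them gives
\[ n-1\ge\alpha(k-1)+\beta(\ell-1)+3\ge3k+3\ell-3\ge2k+2\ell+\min(k,\ell). \]

\smallskip
\emph{Step 2: the shape of $t'$ when $\alpha=2$.}
From now on $\alpha=2$.
Then $c=c'=1$.
The left branch of $t'$ from $AR^s$ down to $N$ has $k+1$ nodes, that of leaf $j$ has $k$ nodes, and all others have fewer than $k$.
By Lemma~\ref{lem:shape}(i) we get $p_i(t')=1$ for $j-\ell<i<j-r$, so \eqref{eq:address} gives the first half of
\begin{equation}\label{eq:rs}
r+s\ge\ell,\qquad\text{and}\qquad r+s>\ell\ \text{ if $A$ is empty}.
\end{equation}
For the second half, suppose $A$ is empty and $r+s=\ell$.
Then $j=\ell$ and $p_0(t')=1$, so $t'=\bullet\wedge u'$ for some tree $u'$.
In $t$, leaf $j$ has address $L^{dk}R^\ell$ for some $d$.
After $d$ right rotations its address is $R^\ell L^{dk}$.
As only $\ell$ leaves precede it, the resulting tree has the form $\bullet\wedge u$.
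Now $u\sim u'$, so $u\approx u'$ by the minimality of $n$.
This gives $t\approx t'$, a contradiction.

Mark nodes using the word $A$.
In $t'$, the nodes $A$ and $N$ have labels $1$ and $R^s$.
We need the following claim.
\begin{quote}
$(*)$ Suppose $V\ne N$ is a marked left child in $t'$ that has a marked proper ancestor, and let $U$ be the nearest one.
Then the path from $U$ to $V$ has no marked step, has length at least $k+\ell$, and passes through at least $\ell$ unmarked right children.
\end{quote}
Write $V=UW$.
The word $W$ ends with $L$.
It also begins with $L$, since otherwise $UR$ would be a nearer marked ancestor.
So the path has no marked step.
By (M3), $U$ and $V$ have the same label, that is, $\pi(W)=1$.
Hence $W$ has at least $k$ letters $L$, and by the normal form in a free product it has a factor $L^k$ or $R^\ell$.
A factor $L^k$ would pass through $k+1$ nodes of one left branch and so end at the marked node $N$.
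This is impossible, as $V\ne N$ and no node strictly between $U$ and $V$ is marked.
So $W$ has a factor $R^\ell$, which proves $(*)$.

\smallskip
\emph{Step 3: the path from the root of $t'$ to $A$ has a marked step.}
In this case $(*)$ applies to $V=A$ and shows that the word $A$ has length at least $k+\ell+1$.
Counting the ancestors of leaf $j$ and using \eqref{eq:rs}, we get
\[ n\ge(k+\ell+1)+s+k+r+k\ge3k+2\ell+1. \]

\smallskip
\emph{Step 4: that path has no marked step.}
Then $h=0$ at the roots of both trees.
We find three disjoint sets of marked nodes in $t$.

First, $v_j$ is the marked node $NR^{r-1}$ in $t'$.
So the right branch of leaf $j$ in $t$ consists of at least $\ell$ marked nodes.
They have index at most $j$ and are not ancestors of leaf $m$.

Second, $v_m$ has label $R^{s+q-1}$, and $q_m(t)\equiv q\pmod\ell$ with $0<q<\ell$.
So $m$ is a right leaf of $t$, and its right branch consists of at least $q$ marked nodes, all of index at most $m$.
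The top $N_1$ of this branch has label $R^s$.

Third, $h(N_1)=s\ne0$.
So $N_1$ is a left child, and the path from the root of $t$ to $N_1$ has at least $s$ marked steps.
These start at distinct marked nodes having leaf $m$ in their right subtrees, and hence index at most $m$.
The last marked step ends at a right child, which is one more marked proper ancestor of $N_1$.

By (M1), we conclude that in $t'$ as well
\begin{equation}\label{eq:marked}
\#\{i\le m: v_i\text{ is marked}\}\ge\ell+q+s,\qquad \#\{i: v_i\text{ is marked}\}\ge\ell+q+s+1.
\end{equation}
The tree $t'$ also has the $2k-2$ unmarked internal nodes $AR^sL^i$ and $NR^rL^i$ with $0<i<k$.
All of these are left children below $A$.
As $q>r$, we have so far found at least $2k+\ell+r+s$ internal nodes.

In $t'$, a node of index at most $m$ is a proper ancestor of $A$, is one of $A,\dotsc,AR^{s-1}$, or lies in the subtree at $N$.
The nodes $A,\dotsc,AR^{s-1}$ and the right branch of $N$ account for only $s+q$ marked nodes.
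So the first inequality in \eqref{eq:marked} leaves two possibilities.

If $A$ has a marked proper ancestor, then $(*)$ gives at least $k+\ell-1\ge\ell+1$ unmarked nodes above $A$.
By \eqref{eq:rs}, $n\ge2k+3\ell+1$.

Otherwise, the subtree at $N$ contains a second marked right branch.
Applying $(*)$ to its top gives $\ell$ unmarked right children below $N$, which have not been counted yet.
If $A$ is not empty, then its parent is one more unmarked node.
If $A$ is empty, then $r+s>\ell$.
In both cases $n\ge2k+3\ell+1$ again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Corollaries~\ref{cor:upper} and~\ref{cor:small} and Proposition~\ref{prop:lower}, $\T_n$ contains a bad pair exactly when $k,\ell\ge3$ and $n>2k+2\ell+\min(k,\ell)$.
Now apply Corollary~\ref{cor:bad}.
\end{proof}

\section{Some refinements}\label{sec:refine}

Throughout this section $k,\ell\ge3$ and $K=k+\ell-1$.
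We first show that the conjectured formula does not give the correct growth rate.

\begin{proposition}\label{prop:growth}
There is a constant $\theta<1$, depending on $k$ and $\ell$, such that $C_{k,\ell,n}=O(\theta^nC_{K,n})$.
\end{proposition}

\begin{proof}
The rigid trees $S_1$ and $S'_1$ have $\sigma:=3k+2\ell+2$ leaves.
Neither has a node $L^{k-1}R^\ell$ or $R^{\ell-1}L^k$, so their classes are both left primes and right primes.
Let $\bar P(z)$ and $\bar Q(z)$ count by size the $\sim$-classes that contain a left prime and a right prime, respectively.

Since $\sim$ is compatible with $\wedge$, Corollary~\ref{cor:primes} gives a surjection from lists of such $\sim$-classes onto the classes counted by $\bar P$.
The lists for $S_1$ and $S'_1$ have the same image.
They are different lists, since their first entries are subtrees of the root and have different sizes.
The same holds for $\bar Q$.
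With $\Phi$ as in \eqref{eq:P}, define a power series $H$ by
\[ H=z\,\Phi(H)-z^\sigma. \]
Induction on the degree gives $0\le\bar P\le H$ and $0\le\bar Q\le H$ coefficientwise.
By Theorem~\ref{thm:UF} we then have $\sum_n C_{k,\ell,n}z^n\le1/(1-H)$ coefficientwise.

The function $\Phi(x)/x$ is convex for $x>0$, tends to infinity as $x\to0$, and has positive derivative at $x=1$ because $K\ge5$.
So $x/\Phi(x)$ attains its maximum $z_0$ at some $\tau\in(0,1)$.
By \eqref{eq:P}, $P(z)$ diverges for $z>z_0$, so $\limsup C_{K,n}^{1/n}\ge1/z_0$ by \eqref{eq:E}.
Comparing left depths gives $C_{K,m+n+1}\ge C_{K,m}C_{K,n}$, so by Fekete's lemma this upper limit is a limit.

Let a subscript $d$ denote truncation after degree $d$.
From $P_d(z_0)\le z_0\Phi(P_{d-1}(z_0))$ we get $P(z_0)\le\tau$.
Hence $H_{\sigma-1}(z_0)=P_{\sigma-1}(z_0)<\tau$.
Choose $z_1>z_0$ so close to $z_0$ that $H_{\sigma-1}(z_1)\le\tau$ and $z_1\Phi(\tau)-z_1^\sigma\le\tau$.
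For $d\ge\sigma$, induction gives
\[ H_d(z_1)\le z_1\Phi(H_{d-1}(z_1))-z_1^\sigma\le\tau. \]
Thus $H(z_1)\le\tau<1$ and $C_{k,\ell,n}=O(z_1^{-n})$.
Any $\theta$ with $z_0/z_1<\theta<1$ will do.
\end{proof}

Any two distinct trees $u\sim u'$ give an \demph{identity}.
Like \eqref{eq:law}, it may be applied at any node of a tree, with arbitrary subtrees substituted for the leaves.
An application changes the tree and preserves its $\sim$-class.
When $\min(k,\ell)\le2$, the single identity \eqref{eq:law} generates $\sim$ by Corollary~\ref{cor:small}.

\begin{proposition}\label{prop:basis}
For $k,\ell\ge3$, no finite set of identities generates $\sim$.
\end{proposition}

\begin{proof}
Call a tree \demph{isolated} if it is alone in its $\sim$-class.
By Corollary~\ref{cor:small}, a rigid tree with $\alpha\le1$ is isolated.
For $c\ge1$ consider the rigid trees
\[ X:=\langle RL^{k-1}R^{c\ell}\rangle,\qquad Y:=\langle R^{c\ell}LR^{\ell-1}L^kRL^k\rangle. \]
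Since $\alpha(X)=1$, the tree $X$ is isolated.
We claim that $Y$ is isolated too.

The only cherry of $Y$ is $(j,j+1)$, where $j=(c+1)\ell$.
Deleting it leaves a rigid tree with $\alpha=1$.
So if $Y'\sim Y$ and $Y'\ne Y$, then $(j,j+1)$ is not a cherry of $Y'$.
As $q_{j+1}(Y)=1$, leaf $j+1$ is a right leaf of $Y'$.
Hence $j$ is also a right leaf of $Y'$, and $q_j(Y')\ge\ell$.

Mark nodes as in Section~\ref{sec:marked} with $A:=R^{c\ell}L$.
Put $N:=AR^{\ell-1}L^k$, and let $m$ be the leaf $NR^2$ of $Y$.
The marked nodes of $Y$ of index at most $m$ are $A,\dotsc,AR^{\ell-2}$, $v_j=N$, and $v_m=NR$, so there are $\ell+1$ of them.
In $Y'$, the right branches of $j$ and $m$ supply at least $\ell+2$ such nodes.
This contradicts (M1) and proves the claim.

The internal nodes of $S'_c$ form a path, and any $c\ell$ or fewer consecutive ones form a pattern that also occurs in $X$ or in $Y$.
Hence no identity with at most $c\ell$ internal nodes can be applied to $S'_c$.
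But $S'_c\sim S_c\ne S'_c$ by Proposition~\ref{prop:example}, and $c$ is arbitrary.
\end{proof}

\section{Remarks and Questions}\label{sec:questions}

\subsection{}
Hein and Huang~\cite{HH2} define numbers $C^{d,e}_{k,\ell,n}$ for $d,e\ge1$ by requiring, in addition to $t\sim t'$, that left depths less than $d$ and right depths less than $e$ agree exactly.
They enumerate the cases $k=\ell=1$ and $e=\ell=1$.
Their recurrence for $C^{d,e}(z):=\sum_nC^{d,e}_{k,\ell,n}z^{n+1}$ remains valid for all $k$ and $\ell$:
\[ C^{d,e}(z)=z+C^{d-1,e}(z)\,C^{d,e-1}(z)\qquad\text{for }(d,e)\ne(1,1), \]
where a superscript $0$ is read as $1$.
Indeed, the left subtree of the root ends at the first leaf of left depth one.
So for $d\ge2$ equivalent trees split at the same place, and the case $e\ge2$ is symmetric.
Since $C^{1,1}_{k,\ell,n}=C_{k,\ell,n}$, Theorem~\ref{thm2} determines the whole four-parameter family when $\min(k,\ell)\le2$.
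In that range $C^{d,e}_{k,\ell,n}=C^{d,e}_{k+\ell-1,1,n}$.

\subsection{}
If $\omega,\zeta\in\mathbb C$ are roots of unity of orders $k$ and $\ell$, then the operation $a*b:=\omega a+\zeta b$ yields at most $C_{k,\ell,n}$ functions, with equality when $\gcd(k,\ell)=1$.
Theorem~\ref{thm1} therefore bounds all these associative spectra from above.
Can the factorization in Theorem~\ref{thm:UF} be adapted to the case where $\zeta=-1$ and $k$ is even?

\subsection{}
We have not found a formula for $C_{k,\ell,n}$ when $k,\ell\ge3$ and $n>2k+2\ell+\min(k,\ell)$.
By Proposition~\ref{prop:basis}, an approach through identities would have to handle infinitely many of them.
What is the growth rate of $C_{3,3,n}$?
Is its generating function algebraic?

\end{document}
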